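\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\gp}{\mathrm{g}_{\mathrm{prod}}}
\newcommand{\vr}{v_{\mathrm{rd}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{problem}{\sc Singular fractional Yamabe problem}
\theoremstyle{remark}
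\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodic singular Yamabe metrics of all orders]{Periodic singular solutions of all orders to the fractional Yamabe problem on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $\gamma>0$ and $0\le k<\frac n2-\gamma$, we find infinitely many nonhomothetic complete periodic metrics of constant $\gamma$-fractional curvature in the round conformal class of $\Sp^n\setminus\Sp^k$. If $k=1$, there are uncountably many arbitrarily near the trivial solution. We also show that the number of solutions on cyclic coverings grows at least linearly with the degree, and that their normalized curvatures are dense in an interval.
\end{abstract}

\maketitle

\section{Introduction}

The search for conformal metrics of constant scalar curvature belongs to a one-parameter family of problems. For $0<\gamma<\frac n2$, scattering theory \cite{GZ,CG} attaches to the conformal infinity $(M^n,\g)$ of a Poincar\'e--Einstein manifold a conformally covariant operator $P^\g_\gamma$ of order $2\gamma$, and a \emph{$\gamma$-fractional curvature} $Q_\gamma^\g=P_\gamma^\g(1)$. Up to constants, this is the scalar curvature if $\gamma=1$, and the $Q$-curvature of order $2\gamma$ if $\gamma$ is a larger integer. For the other values of $\gamma$, the operator is non-local. The metric $\g_u=u^{\frac4{n-2\gamma}}\g$ has constant curvature $Q$ precisely when
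\[
P_\gamma^\g u=Q\,u^{\frac{n+2\gamma}{n-2\gamma}}.
\]
We study solutions on the sphere that blow up along a great subsphere.

\begin{problem}
Given $n\geq3$ and a totally geodesic $\Sp^k\subset\Sp^n$, find complete metrics of constant $\gamma$-fractional curvature in the round conformal class of $\Sp^n\setminus\Sp^k$.
\end{problem}

This conformal class contains the product metric $\gp$ of $\Sp^{n-k-1}\times\Hy^{k+1}$, where $\Hy^1=\R$. It is the \emph{trivial solution}, and its curvature
\[
Q_\gamma(n,k)=4^\gamma\,\frac{\Gamma\big(\frac{n+2\gamma}4\big)\,\Gamma\big(\frac{n-2k+2\gamma}4\big)}{\Gamma\big(\frac{n-2\gamma}4\big)\,\Gamma\big(\frac{n-2k-2\gamma}4\big)}
\]
is positive in the range $0\le k<\frac n2-\gamma$ considered here. By a \emph{periodic solution} we mean a metric $\g_u=u^{\frac4{n-2\gamma}}\gp$ of constant curvature $Q_\gamma(n,k)$, where $u>0$ is lifted from a closed connected hyperbolic manifold $\Sigma=\Hy^{k+1}/\pi$ (a circle, if $k=0$). Such a metric is complete and descends to $M=\Sp^{n-k-1}\times\Sigma$. After rescaling it to have the same volume as $(M,\gp)$, its curvature becomes
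\begin{equation}\label{eq:Qbar}
\overline Q(\g_u)=Q_\gamma(n,k)\left(\frac{\Vol(M,\g_u)}{\Vol(M,\gp)}\right)^{\frac{2\gamma}n},
\end{equation}
which we call the \emph{normalized curvature}. Two metrics are \emph{homothetic} if some diffeomorphism of $\Sp^n\setminus\Sp^k$ pulls one back to a constant multiple of the other.

For $\gamma=1$, periodic solutions were obtained by Schoen \cite{Schoen} for $k=0$, by Bettiol, Piccione and Santoro \cite{BPS} for $k=1$ through bifurcation, and by Bettiol and Piccione \cite{BP} for all $k<\frac n2-1$ through towers of coverings. The cases $\gamma=2,3$ are treated in \cite{BPSi,APW}. Andrade, Case, Piccione and Wei \cite{ACPW1,ACPW2} proved that there are infinitely many homothety classes whenever $\gamma$ is an integer.

For noninteger $\gamma$, the case $k=0$ is covered by the Delaunay-type solutions of \cite{DDGW,JX}. For $k\geq1$, Bettiol, Gonz\'alez and Maalaoui \cite{BGM} proved two results. The first gives uncountably many bifurcating solutions if $k=1$, $n\geq4$, and $\gamma<c_n$, for a certain $c_n<\frac n2-1$. The second gives $N$ solutions for general $k$, if $\gamma<1$ is close to $\frac12$ or to $1$, the closeness depending on $N$. Their solutions are distinguished by their conformal factors, and whether they are pairwise nonisometric is left open in \cite[Remarks 4.8 and 5.3]{BGM}.

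Our first result removes the threshold $c_n$, as expected in \cite{BGM}. It also includes $n=3$ and distinguishes the solutions geometrically.

\begin{mainthm}\label{thmA}
Let $n\geq3$ and $0<\gamma<\frac n2-1$. Periodic solutions on $\Sp^n\setminus\Sp^1$ bifurcate from the trivial solution along paths of hyperbolic surfaces of genus $2$. For every $m\in\N$ and $\varepsilon>0$, there are continuum many pairwise nonhomothetic periodic solutions $\g_u$ with $\|u-1\|_{C^m(\Hy^2)}<\varepsilon$.
\end{mainthm}

Our second result holds for all $k$. Its first assertion was conjectured in \cite{BGM} for $\gamma$ near $\frac12$, $1$, $\frac32$, or $2$.

\begin{mainthm}\label{thmB}
Let $n\geq3$, $\gamma>0$, and $0\le k<\frac n2-\gamma$. There are infinitely many pairwise nonhomothetic periodic solutions on $\Sp^n\setminus\Sp^k$. In fact, $\overline Q$ is a homothety invariant, and its values on periodic solutions are dense in:
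\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item an interval $[0,Q_0]$, with $Q_0>0$;
\item an interval of positive length having $Q_\gamma(n,k)$ as an endpoint, for all $\gamma$ if $k\le1$, and for all but finitely many $\gamma$ (depending on $n$ and $k$) if $k\geq2$;
\item the whole interval $[0,Q_\gamma(n,k)]$, if $k\geq1$ and $\gamma$ is sufficiently close to $\frac n2-k$.
\end{enumerate}
\end{mainthm}

Towers of coverings yield a sequence of solutions with $\overline Q\to0$. Values of $\overline Q$ near $Q_\gamma(n,k)$ were previously found by deforming $\Sigma$, which Mostow rigidity forbids if $k\geq2$. For such $k$, the set of values of $\overline Q$ is countable (Remark~\ref{rem:countable}), so it contains no interval. We do not know whether exceptional values of $\gamma$ really occur in (ii), and we do not claim that the metrics in (ii) converge to $\gp$.

Theorem~\ref{thmB} comes from a bound on the gaps between volumes of solutions. Let $\cS(\Sigma)$ be the set of volumes $\Vol(M,\g_u)$ of periodic solutions with $u$ defined on $\Sigma$. This set has a least element $v(\Sigma)>0$. Let $\vr$ be the volume of the round $n$-sphere whose $\gamma$-fractional curvature is $Q_\gamma(n,k)$.

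\begin{mainthm}\label{thmC}
Let $n,\gamma,k$ be as in Theorem~\ref{thmB}. Let $\Sigma'\to\Sigma$ be a regular covering of degree $N$ of closed hyperbolic $(k+1)$-manifolds, whose deck group is cyclic or has prime power order. Then
\[
\cS(\Sigma')\cap[c,c+\vr]\neq\emptyset\qquad\text{for all }\;0<c<N\,v(\Sigma).
\]
In particular, at least $N\,v(\Sigma)/\vr$ pairwise nonhomothetic periodic solutions descend to $\Sp^{n-k-1}\times\Sigma'$.
\end{mainthm}

Neither the length $\vr$ nor the linear rate can be improved in general, see Remark~\ref{rem:sharp}. By comparison, a tower of coverings provides one new solution per level, hence a number that is at most logarithmic in $N$. To our knowledge, Theorem~\ref{thmC} for $k\geq1$ and the density statements for $k\geq2$ are new even for scalar curvature.

The proofs use the Riesz potential to invert $P_\gamma$, as in Qing and Raske \cite{QR}. For functions on $\Sigma$ the resulting equation is subcritical, so no positive mass theorem is needed. Theorem~\ref{thmA} follows the scheme of \cite{BPS,BGM}, using in addition Laplace eigenvalues below $\frac14$. For Theorem~\ref{thmC}, we show that adding a spherical bubble to an \emph{arbitrary} function raises a suitable power of its Yamabe quotient by less than $\vr$. A gap of length $\vr$ then makes a sublevel set contractible, so the deck group has a fixed point in it. Adding bubbles to compare sublevel sets goes back to Bahri and Coron \cite{BC}. The idea of combining Smith theory with a uniform bound on the lifetime of homology classes is borrowed from Shelukhin's work \cite{Sh} in Hamiltonian dynamics.

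Section~\ref{sec:problem} reduces the problem to an equation on $\Sigma$, and Section~\ref{sec:trivial} analyzes the trivial solution. Theorem~\ref{thmA} is proved in Section~\ref{sec:A}, and Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:B}.

\section{The periodic fractional Yamabe problem}\label{sec:problem}

From now on, $n\geq3$, $\gamma>0$, and $0\le k<\frac n2-\gamma$, so that $k+1<n$. We write
\[
Q=Q_\gamma(n,k),\qquad p=\tfrac{n+2\gamma}{n-2\gamma},\qquad \nu=\tfrac{p+1}{p-1}=\tfrac n{2\gamma},\qquad u_+=\max\{u,0\}.
\]

\subsection{The Green's operator}
Identify $\Sp^n\setminus\Sp^k$ with $\R^n\setminus\R^k$ by stereographic projection, and write its points as $x=(r\omega,y)$, with $r>0$, $\omega\in\Sp^{n-k-1}$, $y\in\R^k$. Then $z=(r,y)$ ranges over the upper half-space $\Hy^{k+1}$, and $\gp=r^{-2}\g_{\R^n}$. The operator of the flat metric is $(-\Delta)^\gamma$, so conformal covariance gives
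\[
P_\gamma^{\gp}u=r^{\frac n2+\gamma}(-\Delta)^\gamma\big(r^{\gamma-\frac n2}u\big),
\]
with $(-\Delta)^\gamma$ taken in the sense of distributions on $\R^n$. Let $I_{2\gamma}=(-\Delta)^{-\gamma}$ be the Riesz potential, with kernel $c_{n,\gamma}|x-x'|^{2\gamma-n}$. For functions $f$ on $\Hy^{k+1}$, set
\[
Kf=Q\,r^{\frac n2-\gamma}\,I_{2\gamma}\big(r^{-\frac n2-\gamma}f\big).
\]
If $\rho=\dist(z,z')$, then $|x-x'|^2=2rr'(\cosh\rho-\omega\cdot\omega')$. Also, $\dd x=r^n\,\dd\omega\,\dd z$, where $\dd z$ is the hyperbolic volume. Therefore $Kf(z)=\int\kappa(\dist(z,z'))f(z')\,\dd z'$, where
\[
\kappa(\rho)=Q\,c_{n,\gamma}\int_{\Sp^{n-k-1}}(2\cosh\rho-2\,\omega\cdot\omega')^{\gamma-\frac n2}\,\dd\omega'.
\]
In particular, $K$ commutes with isometries. The function $\kappa$ is positive and decreasing. For any $\beta>\max\{k+1-2\gamma,0\}$, it satisfies
\begin{equation}\label{eq:kappa}
\kappa(\rho)=O(\rho^{-\beta})\ \text{ as }\rho\to0,\qquad \kappa(\rho)=O\big(e^{-(\frac n2-\gamma)\rho}\big)\ \text{ as }\rho\to\infty.
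\end{equation}

Given $\lambda\geq0$, write $\lambda=s(k-s)$ with $0\le\operatorname{Re}s\le k$, and define
\begin{equation}\label{eq:theta}
\theta(\lambda)=\frac{4^\gamma}{Q}\,\frac{\Gamma\big(\frac{n+2\gamma-2s}4\big)\,\Gamma\big(\frac{n-2k+2\gamma+2s}4\big)}{\Gamma\big(\frac{n-2\gamma-2s}4\big)\,\Gamma\big(\frac{n-2k-2\gamma+2s}4\big)}=\prod_{j=0}^\infty\frac{1+\lambda/\mu_j^-}{1+\lambda/\mu_j^+},
\end{equation}
where $\mu_j^\pm=(\frac n2\pm\gamma+2j)(\frac n2-k\pm\gamma+2j)>0$. The second equality follows from Euler's product
\[
\frac{\Gamma(a)\Gamma(b)}{\Gamma(a-t)\Gamma(b+t)}=\prod_{j=0}^\infty\frac{(a+j-t)(b+j+t)}{(a+j)(b+j)},
\]
with $a=\frac{n\pm2\gamma}4$, $b=a-\frac k2$, and $t=\frac s2$. Since $\mu_j^-<\mu_j^+$, the function $\theta$ increases strictly from $\theta(0)=1$. By Stirling's formula, $\theta(\lambda)$ is comparable to $(1+\lambda)^\gamma$.

\begin{lemma}\label{lem:symbol}
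We have $K1=1$. On every closed hyperbolic manifold $\Sigma^{k+1}$, the operator $K$ is the inverse of $L:=\theta(-\Delta_\Sigma)$.
\end{lemma}

\begin{proof}
Integrating the Riesz kernel of $\R^n$ over $\R^k$ gives that of $\R^{n-k}$. On $\R^{n-k}$, the Riesz composition formula \cite[Ch.~V, \S1]{Stein} reads
\[
I_{2\gamma}\big(r^{-b-2\gamma}\big)=4^{-\gamma}\,\frac{\Gamma\big(\frac b2\big)\,\Gamma\big(\frac{n-k-b-2\gamma}2\big)}{\Gamma\big(\frac{b+2\gamma}2\big)\,\Gamma\big(\frac{n-k-b}2\big)}\,r^{-b},\qquad 0<\operatorname{Re}b<n-k-2\gamma,
\]
with absolute convergence. As $k<\frac n2-\gamma$, we may take $b=\frac n2-\gamma-s$ for any $s$ as above. This gives $K(r^s)=r^s/\theta(\lambda)$, and in particular $K1=1$. Since its kernel is positive and symmetric, $K$ is bounded on every $L^q(\Sigma)$.

Now let $-\Delta_\Sigma\phi=\lambda\phi$. Both $r^s$ and the lift of $\phi$ are $\lambda$-eigenfunctions on $\Hy^{k+1}$. The mean of such a function over a sphere is its value at the center times a factor depending only on $\lambda$ and the radius. The kernel of $K$ is radial, so $K\phi=\phi/\theta(\lambda)$ as well.
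\end{proof}

Thus $P_\gamma^{\gp}=QL$ on functions of $\Sigma$, in agreement with \cite[Thm.~3.5]{ACDFGW} and \cite[Prop.~3.3]{BGM}. Periodic solutions correspond to smooth positive solutions of
\begin{equation}\label{eq:main}
Lu=u^p\ \text{ on }\Sigma,\qquad\text{or equivalently}\qquad u=K(u^p).
\end{equation}

\begin{lemma}\label{lem:reg}
Every nonzero $u\in L^{p+1}(\Sigma)$ with $u=K(u_+^p)$ is smooth and positive. Let $u_j$ be such solutions on manifolds $\Sigma_j$ whose volumes are bounded above and whose injectivity radii are bounded below. If $\|u_j-1\|_{L^{p+1}}\to0$, then $\|u_j-1\|_{C^m}\to0$ for all $m$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $\frac{2\gamma}n<\tau<\min\{1,\frac{2\gamma}{k+1}\}$, and let $\iota>0$ be a lower bound for the injectivity radius. The kernel of $K$ on $\Sigma$ is $\sum_{\alpha\in\pi}\kappa(\dist(z,\alpha z'))$. At most one term has $\dist(z,\alpha z')<\iota$. A ball of radius $\rho$ contains $O((1+\rho)e^{k\rho})$ points of an orbit, so by \eqref{eq:kappa} the other terms have a bounded sum. Hence, by \eqref{eq:kappa} again, the kernel is bounded in $L^1\cap L^{1/(1-\tau)}$ in each variable. By Young's inequality, $K\colon L^{q}\to L^{\tilde q}$ is bounded for $0\le\frac1q-\frac1{\tilde q}\le\tau$, with norm controlled by $\iota$.

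If $u\in L^q$ with $q\geq p+1$, it follows that $u\in L^{\tilde q}$ with $\frac1{\tilde q}=\max\{\frac pq-\tau,0\}$. Since $\frac pq-\tau\le\frac1q-(\tau-\frac{2\gamma}n)$, finitely many steps bound $\|u\|_{L^\infty}$ in terms of $\|u\|_{L^{p+1}}$ and $\iota$. Moreover, $u\geq\kappa(\operatorname{diam}\Sigma)\int_\Sigma u_+^p>0$.

The function $U=r^{\gamma-\frac n2}u$ solves $U=Q\,I_{2\gamma}(U^p)$. Near a point with $(r,y)=(1,0)$, use a cutoff to split $U^p$ into a near part and a far part. Each derivative of the potential of the far part is bounded by a multiple of that potential, hence of $U$. The potential of the near part gains any number less than $2\gamma$ of H\"older derivatives. Iterating on smaller balls bounds all derivatives of $u$ near $(1,0)$ in terms of $\inf u$ and $\sup u$. By homogeneity of $\Hy^{k+1}$, the same bounds hold everywhere.

Finally, the $u_j$ are uniformly bounded, so $\|u_j^p-1\|_{L^{1/\tau}}\to0$. Thus $u_j-1=K(u_j^p-1)$ tends to $0$ uniformly. The $u_j$ are then bounded in each $C^m$, and interpolation concludes the proof.
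\end{proof}

\subsection{Variational formulation}
We regard functions on $\Sigma$ as functions on $(M,\gp)$. Let $H$ be the Sobolev space $W^{\gamma,2}(\Sigma)$, with the Hilbert norm $\|u\|^2=\int_Mu\,Lu$. Since $\frac12-\frac1{p+1}=\frac\gamma n<\frac\gamma{k+1}$, the space $H$ embeds compactly in $L^q$ for some $q>p+1$. Consequently,
\[
J(u)=\tfrac12\|u\|^2-\tfrac1{p+1}\int_Mu_+^{p+1}
\]
is a $C^2$ functional on $H$ satisfying the Palais--Smale condition. By Lemma~\ref{lem:reg}, its nonzero critical points are the smooth positive solutions of \eqref{eq:main}.

On the open cone $\{u\in H:u_+\not\equiv0\}$, consider the scale-invariant $C^2$ functional
\begin{equation}\label{eq:V}
\cV(u)=\left(\frac{\|u\|^2}{\big(\int_Mu_+^{p+1}\big)^{2/(p+1)}}\right)^{\nu}=\frac n\gamma\,\max_{t\geq0}J(tu).
\end{equation}
Its critical points are the positive multiples of the nonzero critical points of $J$. The same holds after restricting both functionals to a linear subspace. At a nonzero critical point of $J$ we have $\cV(u)=\|u\|^2=\int_Mu^{p+1}=\Vol(M,\g_u)$. Hence $\cS(\Sigma)$ is the set of critical values of $\cV$. By the compact embedding, $\cV$ attains a positive minimum, so
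\begin{equation}\label{eq:vmin}
v(\Sigma)=\min\cS(\Sigma)=\min\cV>0.
\end{equation}

\subsection{Homothetic solutions}
The next lemma compares solutions that may come from unrelated lattices.

\begin{lemma}\label{lem:homothety}
Let $\g_u$ and $\g_{u'}$ be periodic solutions.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item If they are homothetic, then $u=u'\circ\varphi$ for some $\varphi\in\Iso(\Hy^{k+1})$, and $\overline Q(\g_u)=\overline Q(\g_{u'})$.
\item If $k=1$ and $u$ is nonconstant, then $\{\varphi\in\Iso(\Hy^2):u\circ\varphi=u\}$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
A homothety is a conformal diffeomorphism of $\Sp^n\setminus\Sp^k$. By Liouville's theorem, it is a M\"obius transformation preserving $\Sp^k$, so it lies in $\mathsf O(n-k)\times\Iso(\Hy^{k+1})$. Thus $u'\circ\varphi=cu$ for some isometry $\varphi$ and $c>0$, and \eqref{eq:main} forces $c=1$. The volume ratio in \eqref{eq:Qbar} is the mean of $u^{p+1}$ over $\Sigma$. This mean is the limit as $t\to\infty$ of $e^{t\Delta}(u^{p+1})$, where $e^{t\Delta}$ is the heat semigroup of $\Hy^{k+1}$. It is therefore independent of the lattice and invariant under isometries, which proves (i).

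The group in (ii) is closed and contains a lattice. By the Borel density theorem, its Lie algebra is an ideal of $\mathfrak{sl}_2(\R)$. This ideal is proper because $u$ is nonconstant, so the group is discrete.
\end{proof}

\section{On the trivial solution}\label{sec:trivial}

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the Laplace eigenvalues of $\Sigma$. Let $\lambda_*>0$ be the unique number with
\[
\theta(\lambda_*)=p.
\]
The Hessian of $J$ at $u\equiv1$ is represented on $H$ by $\mathrm{Id}-pL^{-1}$. Hence $1$ is nondegenerate if and only if $\lambda_*\notin\spec(\Sigma)$, and its Morse index is $\#\{i\geq0:\lambda_i<\lambda_*\}$. For instance, $\lambda_*=n-2k-2$ if $\gamma=1$. If $k=1$, then the condition $\gamma<c_n$ of \cite[Prop.~4.5]{BGM} says that $\lambda_*>\frac14$.

\begin{proposition}\label{prop:trivial}
Fix $n$, $k$ with $1\le k<\frac n2$, and a closed hyperbolic manifold $\Sigma^{k+1}$.
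\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item We have $\lambda_*\notin\spec(\Sigma)$ for all but finitely many $\gamma\in(0,\frac n2-k)$.
\item We have $v(\Sigma)=\Vol(M,\gp)$ for all $\gamma<\frac n2-k$ sufficiently close to $\frac n2-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We indicate the dependence on $\gamma$ where needed. At $\lambda=(\mu_0^+\mu_0^-)^{1/2}<\frac{n^2}4$, the factor $j=0$ in \eqref{eq:theta} equals $(\mu_0^+/\mu_0^-)^{1/2}\geq p$, and the other factors exceed $1$. So $\lambda_*<\frac{n^2}4$ for all $\gamma$, and only finitely many eigenvalues $\lambda_i>0$ matter in (i). For each of them, $\gamma\mapsto\theta_\gamma(\lambda_i)-p$ is real-analytic on $|\gamma|<\frac n2-k$. It tends to $+\infty$ as $\gamma\nearrow\frac n2-k$, because $\mu_0^-\to0$ while $p+1\le\frac nk$. It therefore has finitely many zeros in $[0,\frac n2-k)$, proving (i).

For (ii), choose $\gamma_1\in(0,\frac n2-k)$ with $W^{\gamma_1,2}(\Sigma)\subset L^{n/k}(\Sigma)$. This is possible since $k+1<n$. If $\gamma>\gamma_1$ and $\lambda\geq\lambda_1$, then \eqref{eq:theta} gives
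\[
\frac{\theta_\gamma(\lambda)}{\theta_{\gamma_1}(\lambda)}\geq\frac{1+\lambda/\mu_0^-(\gamma)}{1+\lambda/\mu_0^-(\gamma_1)}\geq\frac{1+\lambda_1/\mu_0^-(\gamma)}{1+\lambda_1/\mu_0^-(\gamma_1)},
\]
and the right side tends to $+\infty$ as $\gamma\nearrow\frac n2-k$. Normalize the measure to have mass $1$. For $\gamma$ close to $\frac n2-k$, we obtain $p\|f\|_{L^{p+1}}^2\le p\|f\|^2_{L^{n/k}}\le\int f\,Lf$ for all $f\in H$ of mean zero.

Write $u=\bar u+f$, where $\bar u$ is the mean of $u$. The function $t\mapsto\|\bar u+tf\|^2_{L^{p+1}}$ has zero derivative at $t=0$. By H\"older's inequality, its second derivative is at most $2p\|f\|_{L^{p+1}}^2$. This standard argument yields
\[
\|u\|_{L^{p+1}}^2\le\bar u^2+p\|f\|^2_{L^{p+1}}\le\int u\,Lu .
\]
Equality holds for constants, so $\cV(u)\geq\cV(1)=\Vol(M,\gp)$.
\end{proof}

\section{\texorpdfstring{Multiplicity of solutions on $\Sp^n\setminus\Sp^1$}{Multiplicity of solutions singular along a circle}}\label{sec:A}

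In this section, $k=1$ and $\Sigma$ is the closed oriented surface of genus $2$.

\subsection{Jump of the Morse index}
We use four known facts about hyperbolic metrics $\h$ on $\Sigma$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item For every $\h$, we have $\lambda_2(\h)>\frac14$, see \cite{OR}.
\item We have $\inf_\h\lambda_1(\h)=0$, and $\inf_\h\lambda_i(\h)\le\frac14$ for every $i$, see \cite[\S8.1]{Buser}.
\item The Bolza surface has $\lambda_1>3$, see \cite{Jenni}.
\item For each $\lambda>\frac14$, the metrics $\h$ with $\lambda\notin\spec(\Sigma,\h)$ form an open and dense set, see \cite[Prop.~2.4]{BPS}.
\end{enumerate}

\begin{lemma}\label{lem:jump}
There are hyperbolic metrics $\h_0,\h_1$ on $\Sigma$ for which $1$ is a nondegenerate critical point of $J$, with different Morse indices.
\end{lemma}

\begin{proof}
Suppose $\lambda_*\le\frac14$. Let $\h_0$ be the Bolza metric, for which the index is $1$. By (a) and (b), there is $\h_1$ with $\lambda_1(\h_1)<\lambda_*<\lambda_2(\h_1)$, for which the index is $2$.

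If $\lambda_*>\frac14$, we argue as in \cite{BPS,BGM}. By (d), there is a nondegenerate $\h_0$, of index $i$, say. By (b), (d), and continuity of eigenvalues, there is a nondegenerate $\h_1$ with $\lambda_i(\h_1)<\lambda_*$. Its index is at least $i+1$.
\end{proof}

\subsection{Bifurcation}
We use the homotopy invariance of critical groups \cite[Ch.~I, Thm.~5.6]{Chang}, in the following form. Let $F_t$, $t\in[0,1]$, be $C^2$ functionals on a Hilbert space that satisfy the Palais--Smale condition. Suppose that $0$ is the only critical point of each $F_t$ in a fixed closed ball $B$ around $0$, and that $t\mapsto F_t\in C^1(B)$ is continuous. Then the critical groups of $F_t$ at $0$ do not depend on $t$. In particular, if $0$ is nondegenerate for $F_0$ and $F_1$, with finite Morse indices, then these indices agree.

\begin{proposition}\label{prop:bif}
Let $\h_t$, $t\in[0,1]$, be a smooth path of hyperbolic metrics with endpoints as in Lemma~\ref{lem:jump}. There are a convergent sequence $t_j\in(0,1)$ and nonconstant solutions $u_j>0$ of \eqref{eq:main} on $(\Sigma,\h_{t_j})$ such that $\|u_j-1\|_{C^m}\to0$ for all $m$.
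\end{proposition}

\begin{proof}
Let $L_t$, $H_t$, and $J_t$ correspond to $\h_t$. In this proof we drop the constant factor $\Vol(\Sp^{n-2})$ from all integrals. Let $W_t\colon L^2(\h_0)\to L^2(\h_t)$ be the unitary operator of multiplication by $(\mathrm{vol}_{\h_0}/\mathrm{vol}_{\h_t})^{1/2}$. Then $T_t=L_t^{-1/2}W_t$ is an isometry from $L^2(\h_0)$ onto $H_t$.

The self-adjoint elliptic operators $-W_t^{-1}\Delta_{\h_t}W_t$ vary continuously in the norm-resolvent sense, and $\theta^{-1/2}$ is continuous and vanishes at infinity. So $t\mapsto T_t$ is norm-continuous as a family of maps into $L^2$. The norms of the spaces $H_t$ are uniformly equivalent, by elliptic estimates and interpolation. Hence the $T_t$ are uniformly bounded as maps into $L^q$, for some $q>p+1$. By H\"older's inequality, they are norm-continuous as maps into $L^{p+1}$. It follows that
\[
F_t(f):=J_t(1+T_tf)=\tfrac12\big\|W_t^{-1}1+f\big\|_{L^2(\h_0)}^2-\tfrac1{p+1}\int_\Sigma(1+T_tf)_+^{p+1}\,\mathrm{vol}_{\h_t}
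\]
depends continuously on $t$ in $C^1(B)$, for every ball $B\subset L^2(\h_0)$.

The point $0$ is critical for all $F_t$, and it is nondegenerate with different indices for $t=0$ and $t=1$. Thus there are $t_j\in[0,1]$ and critical points $f_j\neq0$ of $F_{t_j}$ with $f_j\to0$. Nondegenerate critical points are isolated, so $t_j\in(0,1)$ for large $j$. Pass to a subsequence along which $t_j$ converges, and apply Lemma~\ref{lem:reg} to $u_j=1+T_{t_j}f_j$. These functions are nonconstant because $1$ is the only positive constant solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Bifurcation is given by Proposition~\ref{prop:bif}. Fix $m$ and $\varepsilon$. The Teichm\"uller space $\mathcal T$ of $\Sigma$ is diffeomorphic to $\R^6$, and smooth paths in $\mathcal T$ lift to smooth paths of hyperbolic metrics \cite{Tromba}. Join the classes of $\h_0$ and $\h_1$ by continuum many smooth arcs with pairwise disjoint interiors. By Proposition~\ref{prop:bif}, continuum many points of $\mathcal T$ carry a nonconstant solution with $\|u-1\|_{C^m}<\varepsilon$. Choose one such solution for each of these points.

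A point of $\mathcal T$ is determined by the conjugacy class of its holonomy representation $\pi_1(\Sigma)\to\Iso(\Hy^2)$. Suppose its solution is homothetic to a given nontrivial periodic solution $\g_{u'}$. By Lemma~\ref{lem:homothety}, the holonomy is then conjugate to a homomorphism into the countable group of isometries preserving $u'$. Since $\pi_1(\Sigma)$ is finitely generated, there are only countably many such homomorphisms. So each homothety class accounts for countably many of the chosen points, and there are continuum many classes.
\end{proof}

\section{\texorpdfstring{Multiplicity of solutions on $\Sp^n\setminus\Sp^k$}{Multiplicity of solutions singular along a subsphere}}\label{sec:B}

We return to the general case $0\le k<\frac n2-\gamma$.

\subsection{Adding a bubble}
The following inequality is the key estimate. It requires no assumption on the size or shape of $u$.

\begin{lemma}\label{lem:add}
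Let $\psi\in C^\infty(\Sigma)$ satisfy $\psi>0$ and $L\psi>0$, and set
\[
\cW(\psi)=\int_M\Big(\frac{L\psi}{\psi}\Big)^{\nu}.
\]
Then $\cV(\psi)\le\cW(\psi)$. Moreover, for all $u\in H$ with $u_+\not\equiv0$ and all $t\in[0,1]$,
\[
\cV\big((1-t)u+t\psi\big)\le\cV(u)+\cW(\psi).
\]
\end{lemma}

\begin{proof}
Let $a=L\psi/\psi$. For any $u\in H$, we have
\[
\|u+\psi\|^2-\|u\|^2=\int_M(2u+\psi)L\psi=\int_Ma\big((u+\psi)^2-u^2\big).
\]
Therefore
\[
J(u+\psi)-J(u)=\int_M\left(\int_{u}^{u+\psi}\big(a\xi-\xi_+^p\big)\,\dd\xi\right).
\]
The inner integrand is positive exactly for $0<\xi<a^{1/(p-1)}$. Its integral over that interval is $(\frac12-\frac1{p+1})a^\nu=\frac\gamma na^\nu$, which thus bounds the inner integral. As $\cW$ is scale-invariant, we conclude that
\[
J(su+t\psi)\le J(su)+\tfrac\gamma n\,\cW(\psi)\qquad\text{for all }s,t\geq0.
\]
The functions $(1-t)u+t\psi$ in the statement have nonzero positive part, so both claims follow from \eqref{eq:V}.
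\end{proof}

For $\Lambda\geq\lambda_1$, let $E_\Lambda\subset H$ be the span of the Laplace eigenfunctions with eigenvalue at most $\Lambda$. Let $\Pi_\Lambda$ be the orthogonal projection onto $E_\Lambda$. It commutes with $L$.

\begin{lemma}\label{lem:bubble}
On every closed hyperbolic manifold $\Sigma^{k+1}$, for all large $\Lambda$, there is $\psi\in E_\Lambda$ with $\psi>0$, $L\psi>0$, and $\cW(\psi)<\vr$.
\end{lemma}

\begin{proof}
Let $R$ be the radius of the round sphere with curvature $Q$, that is, $R^{2\gamma}Q=\Gamma(\frac n2+\gamma)/\Gamma(\frac n2-\gamma)$. Its Euclidean conformal factor $U=\big(\frac{2R}{1+|x|^2}\big)^{\frac n2-\gamma}$ satisfies $U=Q\,I_{2\gamma}(U^p)$, see \cite{Lieb}. With $o=(1,0)\in\Hy^{k+1}$, its conformal factor relative to $\gp$ is
\[
w(z)=r^{\frac n2-\gamma}U=\Big(\frac R{\cosh\dist(o,z)}\Big)^{\frac n2-\gamma}.
\]
Thus $w=K(w^p)$, and the integral of $w^{p+1}$ over $\Sp^{n-k-1}\times\Hy^{k+1}$ is $\vr$. Set
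\[
\psi_\infty=\sum_{\alpha\in\pi}w\circ\alpha,\qquad\eta=\sum_{\alpha\in\pi}w^p\circ\alpha.
\]
Both series converge with all derivatives, since $|\nabla^jw|\le C_jw$ and $\frac n2-\gamma>k$. They define smooth positive functions on $\Sigma$. By monotone convergence, $K\eta=\psi_\infty$, so $L\psi_\infty=\eta$. Pointwise,
\[
\Big(\frac\eta{\psi_\infty}\Big)^\nu\le\max_{\alpha\in\pi}\,(w\circ\alpha)^{(p-1)\nu}<\sum_{\alpha\in\pi}(w\circ\alpha)^{p+1}.
\]
Integrating gives $\cW(\psi_\infty)<\vr$. As $\Lambda\to\infty$, we have $\Pi_\Lambda\psi_\infty\to\psi_\infty$ and $L\Pi_\Lambda\psi_\infty=\Pi_\Lambda\eta\to\eta$ uniformly. So $\psi=\Pi_\Lambda\psi_\infty$ has the required properties for large $\Lambda$.
\end{proof}

\subsection{Contractible sublevel sets}
To apply fixed point theorems, we work in finite dimensions. Let $\cV_\Lambda$ be the restriction of $\cV$ to $\{u\in E_\Lambda:\|u\|=1,\ u_+\not\equiv0\}$. For $c>0$, consider the compact set
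\[
X_\Lambda^c(\Sigma)=\{\cV_\Lambda\le c\}=\Big\{u\in E_\Lambda:\|u\|=1,\ \int_Mu_+^{p+1}\geq c^{-\frac{p-1}2}\Big\}.
\]

\begin{lemma}\label{lem:galerkin}
If $0<a\le b$ and $[a,b]\cap\cS(\Sigma)=\emptyset$, then $\cV_\Lambda$ has no critical value in $[a,b]$ for all large $\Lambda$.
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are $\Lambda_j\to\infty$ and critical points $u_j$ of $J|_{E_{\Lambda_j}}$ with $\|u_j\|^2=\int_M(u_j)_+^{p+1}\in[a,b]$. A subsequence converges to some $u$, weakly in $H$ and strongly in $L^{p+1}$. Testing against each eigenfunction shows that $u$ is a critical point of $J$. Since $\int_Mu_+^{p+1}\in[a,b]$, this contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{prop:contractible}
If $c>0$ and $[c,c+\vr]\cap\cS(\Sigma)=\emptyset$, then, for all large $\Lambda$, the set $X_\Lambda^c(\Sigma)$ is a nonempty contractible compact manifold with boundary.
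\end{proposition}

\begin{proof}
By Lemma~\ref{lem:galerkin}, for large $\Lambda$ the function $\cV_\Lambda$ has no critical value in $[c,c+\vr]$. So $X^c_\Lambda$ is a compact manifold with boundary, and the gradient flow gives a retraction $X_\Lambda^{c+\vr}\to X_\Lambda^c$. Take $\psi$ from Lemma~\ref{lem:bubble}. By Lemma~\ref{lem:add}, we have $\psi/\|\psi\|\in X_\Lambda^{c+\vr}$, so both sets are nonempty. By the same lemma,
\[
(u,t)\longmapsto\frac{(1-t)u+t\psi}{\|(1-t)u+t\psi\|}
\]
maps $X_\Lambda^c\times[0,1]$ into $X_\Lambda^{c+\vr}$. Composing it with the retraction gives a homotopy from the identity of $X_\Lambda^c$ to a constant map.
\end{proof}

\subsection{Coverings}
Let a finite group $G$ act on a nonempty contractible compact manifold with boundary $X$. We use two classical facts.
\begin{enumerate}[label=\rm(F\arabic*),leftmargin=*]
\item If $G$ is cyclic, then $X^G\neq\emptyset$, by the Lefschetz fixed point theorem.
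\item If $|G|$ is a power of a prime $\ell$, then $X^G$ has the mod $\ell$ \v Cech cohomology of a point, and in particular is nonempty. This is Smith's theorem, see \cite[Ch.~III, \S7]{Bredon}.
\end{enumerate}

Let $\Sigma'\to\Sigma$ be a regular covering of degree $N$, with deck group $G$. Then $G$ acts orthogonally on $E_\Lambda(\Sigma')$ and preserves $\cV$. The fixed subspace consists of the lifts of elements of $E_\Lambda(\Sigma)$. Lifting multiplies both $\|u\|^2$ and $\int u_+^{p+1}$ by $N$, so it multiplies $\cV$ by $N$. Hence there is a homeomorphism
\begin{equation}\label{eq:fixed}
X_\Lambda^c(\Sigma')^G\cong X_\Lambda^{c/N}(\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $c>0$ and $[c,c+\vr]\cap\cS(\Sigma')=\emptyset$. By Proposition~\ref{prop:contractible} and (F1) or (F2), the group $G$ has a fixed point in $X_\Lambda^c(\Sigma')$ for large $\Lambda$. By \eqref{eq:fixed} and \eqref{eq:vmin}, it follows that $c\geq Nv(\Sigma)$. This proves the first assertion.

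Now let $c_j=\delta+j(\vr+\delta)$, for the integers $0\le j<Nv(\Sigma)/\vr$. If $\delta>0$ is small, then all $c_j$ are less than $Nv(\Sigma)$. The intervals $[c_j,c_j+\vr]$ are disjoint, and each contains the volume of a solution on $\Sigma'$. These solutions have distinct normalized curvatures, so they are pairwise nonhomothetic by Lemma~\ref{lem:homothety}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\gamma=1$ and $k=0$, and let $\Sigma'$ be a circle of length $T$. By the ODE analysis in \cite{Schoen}, the number of solutions up to rotation grows linearly in $T$, and the $j$th smallest element of $\cS(\Sigma')$ tends to $j\,\vr$ as $T\to\infty$. In this case, both the length $\vr$ and the linear rate in Theorem~\ref{thmC} are optimal.
\end{remark}

\subsection{Density of normalized curvatures}
Write $V=\Vol(M,\gp)=\cV(1)$. The next lemma shows that a nondegenerate trivial solution changes the homology of the sublevel sets, whatever other critical points lie at nearby levels.

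\begin{lemma}\label{lem:local}
If $\lambda_*\notin\spec(\Sigma)$, then there is $\delta\in(0,V)$, independent of $\Lambda$, such that
\[
H_*\big(X_\Lambda^b(\Sigma),X_\Lambda^a(\Sigma);\Z_2\big)\neq0
\]
for all regular values $a,b$ of $\cV_\Lambda$ with $V-\delta<a<V<b<V+\delta$.
\end{lemma}

\begin{proof}
Let $e=V^{-1/2}$ be the positive constant of unit norm. Let $A$ be the operator on $H$ representing the Hessian of $\cV$ at $e$. Scale invariance gives $Ae=0$. Expanding \eqref{eq:V} gives $A=2\nu V(\mathrm{Id}-pL^{-1})$ on $e^\perp$, where it is invertible by hypothesis. Since $A$ preserves $E_\Lambda$, the point $e$ is a nondegenerate critical point of $\cV_\Lambda$, and
\[
\nabla\cV_\Lambda(u)=\Pi_\Lambda\nabla\cV(u)=A(u-e)+o(\|u-e\|)
\]
uniformly in $\Lambda$. For unit vectors $u$, the component of $u-e$ along $e$ is $-\frac12\|u-e\|^2$. Hence there are $\sigma,\epsilon>0$, independent of $\Lambda$, such that
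\[
\|\nabla\cV_\Lambda(u)\|\geq\sigma\|u-e\|\qquad\text{whenever }\|u-e\|\le2\epsilon.
\]
In particular, $\cV_\Lambda$ changes by at least $\sigma\epsilon^2$ along any gradient line that crosses the shell $\epsilon\le\|u-e\|\le2\epsilon$. Choose $0<\delta<\min\{V,\sigma\epsilon^2/4\}$.

Given $\Lambda,a,b$, approximate $\cV_\Lambda$ and the metric, in $C^2$ on compact sets, by a smooth Morse--Smale pair. If the approximation is close enough, the homotopy type of the pair of sublevel sets at $b$ and $a$ does not change. Moreover, the new function has exactly one critical point $e'$ within distance $2\epsilon$ of $e$. This point is within distance $\epsilon$ of $e$, and its value lies in $(a,b)$. Finally, crossing the shell along a gradient line still changes the function by more than $\sigma\epsilon^2/2>b-a$.

So no gradient line joins $e'$ to another critical point with value in $(a,b)$. Thus $e'$ spans a direct summand, with zero differential, of the Morse complex computing $H_*(X^b_\Lambda,X^a_\Lambda;\Z_2)$.
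\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lem:homothety}, $\overline Q$ is a homothety invariant, so it suffices to prove (i)--(iii). Choose a closed hyperbolic manifold $\Sigma^{k+1}$ with positive first Betti number. Circles and orientable surfaces serve for $k\le1$, and Millson \cite{Millson} constructed examples for all $k\geq2$. A surjection $\pi_1(\Sigma)\to\Z$ gives connected cyclic coverings $\Sigma_N\to\Sigma$ of every degree $N$. Let
\[
\cA=\overline{\bigcup_{j\geq0}2^{-j}\,\cS(\Sigma_{2^j})}\subset[0,\infty).
\]
A solution on $\Sigma_N$ with volume $Na$ has normalized curvature $Q\,(a/V)^{2\gamma/n}$. We thus need to find the corresponding intervals in $\cA$.

By Theorem~\ref{thmC}, the set $\cA$ meets $[a,a+2^{-j}\vr]$ for all $j$ and all $0<a<v(\Sigma)$. Since $\cA$ is closed, it contains $[0,v(\Sigma)]$. This proves (i). Together with Proposition~\ref{prop:trivial}(ii), it also proves (iii).

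For (ii), we may assume that $\lambda_*\notin\spec(\Sigma)$. If $k=0$, this is arranged by choosing the length of the circle, and if $k=1$, by Lemma~\ref{lem:jump}. If $k\geq2$, it holds for all but finitely many $\gamma$ by Proposition~\ref{prop:trivial}(i). Let $\delta$ be given by Lemma~\ref{lem:local}. We claim that $\cA$ contains $(V-\delta,V)$ or $(V,V+\delta)$, which proves (ii).

Suppose not, and pick $a\in(V-\delta,V)$ and $b\in(V,V+\delta)$ outside $\cA$. Since $\cA$ is closed, there is $N=2^j$ such that neither $[Na,Na+\vr]$ nor $[Nb,Nb+\vr]$ meets $\cS(\Sigma_N)$. By Proposition~\ref{prop:contractible}, the sets $X_\Lambda^{Na}(\Sigma_N)$ and $X_\Lambda^{Nb}(\Sigma_N)$ are contractible for large $\Lambda$. Also $a,b\notin\cS(\Sigma)$, so by Lemma~\ref{lem:galerkin} they are regular values of $\cV_\Lambda$ on $\Sigma$ for large $\Lambda$. By (F2) and \eqref{eq:fixed}, the compact manifolds with boundary $X_\Lambda^a(\Sigma)\subset X_\Lambda^b(\Sigma)$ both have the $\Z_2$-homology of a point. Their relative homology vanishes, contradicting Lemma~\ref{lem:local}.
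\end{proof}

\begin{remark}\label{rem:countable}
If $k\geq2$, then $\overline Q$ takes only countably many values. By Mostow rigidity there are countably many $\Sigma$ up to isometry, so it suffices to see that each $\cS(\Sigma)$ is countable. The map $u\mapsto u-K(u^p)$ is real-analytic and Fredholm on the positive cone of $C^0(\Sigma)$. Its zero set is thus locally a finite-dimensional real-analytic set, and is locally connected by piecewise $C^1$ arcs. Along such an arc, $\dot u=pK(u^{p-1}\dot u)$. Pairing with $u^p$ gives $\int u^p\dot u=p\int u^p\dot u$, so $\int u^{p+1}$ is constant. The volume is therefore locally constant on the set of solutions, which is separable.
\end{remark}

\end{document}
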